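# Exactly which limits and colimits pseudo algebras admit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore proved that the 2-category of pseudo algebras over a Lawvere theory has weighted pseudo limits and weighted bicolimits, and that forgetful 2-functors between such 2-categories have left biadjoints. For every theory and every weight, we give a necessary and sufficient condition for the strict weighted limits to exist. We do the same for strict colimits and for strict left adjoints. For commutative monoids, the limit weights are exactly the semiflexible ones and the colimit weights are exactly the "locally cyclic" ones. As the theory varies, continuum many classes of limits occur.

## 1. Introduction

Limits and colimits are strict, that is, Cat-enriched, unless stated otherwise. Weights have small domain. A 2-category *has W-limits* if every diagram in it has a W-weighted limit.

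### Previous results

Let Ps(T) be the 2-category of small pseudo algebras over a Lawvere theory T, with pseudo morphisms. Fiore [F, Chs. 8, 10, 11] proved the results quoted in the abstract. He noted that pseudo colimits can fail to exist, and gave one forgetful 2-functor with no left 2-adjoint.

Blackwell, Kelly and Power [BKP] obtain products, inserters, equifiers, bicolimits and biadjoints for 2-monads with rank. For flexible 2-monads, which cover Ps(T), all flexible limits exist [BKPS]. The strongest general result I know for Ps(T) is Bourke's [B]: it is accessible, with flexible limits and filtered colimits. Gambino and Tendas [GT] recently proved accessibility and the existence of flexible limits for further kinds of structure.

These results give sufficient conditions. Lack and Shulman [LS] characterize the limits that *lift* along the forgetful 2-functor for *all* 2-monads. That does not determine which limits exist for a given theory.

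### Setting

A *doctrine* 𝒯 is a theory internal to Cat in which the objects of 𝒯(n) are all the terms in x₁,…,xₙ over some finitary signature Σ. Its 2-monad on Cat is

$$\mathcal TY=\int^n\mathcal T(n)\times Y^n .$$

The objects of 𝒯Y are the Σ-terms in the objects of Y. Let 𝒦 = 𝒦_𝒯 be the 2-category of strict 𝒯-algebras, pseudo morphisms and algebra 2-cells, with forgetful 2-functor U: 𝒦 → Cat. The sets π₀𝒯(n) form an ordinary theory π₀𝒯.

For a Lawvere theory T, let 𝒯_T have as its signature all operations of T. Put exactly one arrow between two terms if they are equal in T, and none otherwise. By [F, Thm. 7.14], Ps(T) is 2-equivalent to the resulting 𝒦, and we identify the two. Monoidal, braided monoidal and symmetric monoidal categories are also algebras for doctrines. So are the pseudo algebras with Laplaza sets, introduced in [FHK] to correct the treatment of symmetry in [F].

Call t ∈ 𝒯(n) *essentially unary* if t ≅ u(xᵢ) for some u ∈ 𝒯(1) and some 1 ≤ i ≤ n. Otherwise call t *proper*. In particular, every term in 𝒯(0) is proper.

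Let D be a small 2-category with underlying category D₀. For X: D → Cat we write fz for X(f)(z). A *component* of a weight W: D → Cat is a connected component V of the functor ob W: D₀ → Set.

**Definition.** A transformation g: W → X, natural on D₀, is *projective on V* if there are

- an object d of D and an object s of Xd,
- a natural map φ: V → D₀(d,−), and
- isomorphisms θ_v: φ(v)s → g(v) for v ∈ V, with fθ_v = θ_{fv} for all f.

This property is preserved by natural isomorphism of g and by postcomposition with natural maps.

A weight W is *semiflexible* if every pseudonatural transformation from W to a 2-functor D → Cat is isomorphic to a 2-natural one [BKP, Thm. 4.7; BG]. Pseudo limits are flexible limits, and flexible weights are semiflexible. Not every semiflexible weight is flexible (see Section 6).

For W: Dᵒᵖ → Cat write f\*w for W(f)(w). Call W *locally cyclic* if, for every finite and possibly empty family of objects wᵢ ∈ Wdᵢ, there are w ∈ Wd and fᵢ: dᵢ → d with fᵢ\*w ≅ wᵢ. Examples are the weights for coequalizers, quotients by group actions, coinserters, coequifiers, coinverters, Kleisli objects, codescent objects and filtered colimits.

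### New results

**Theorem A.** For every doctrine, and so for every Ps(T), 𝒦 has all semiflexible limits and all locally cyclic colimits. Both classes are best possible. If T is the theory of monoids, commutative monoids or commutative semirings, then Ps(T) has W-limits only for semiflexible W, and W-colimits only for locally cyclic W. The same holds for monoidal, braided monoidal and symmetric monoidal categories with the corresponding strong monoidal functors.

The existence of semiflexible limits follows quickly from transport of structure. The substance of Theorem A is the existence of the colimits and the two converses. These follow from exact criteria valid for every doctrine.

Write nW for the coproduct of n copies of W, and wⁱ for the copy of w in the i-th summand. A term t ∈ 𝒯(n) defines a 2-natural map

$$t_W:W\to\mathcal T(nW),\qquad w\mapsto t(w^1,\dots,w^n).$$

**Theorem B.** 𝒦 has W-limits if and only if t_W is projective on every component of W, for every proper term t.

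**Theorem C.** 𝒦 has W-colimits if and only if the following holds for all n ≥ 0, all t ∈ 𝒯(n) and all objects wᵢ ∈ Wdᵢ (1 ≤ i ≤ n). There are d ∈ D and w ∈ Wd such that, in 𝒯(Wd₁ + ⋯ + Wdₙ), the object t(w₁,…,wₙ) is isomorphic to a term in objects of the form f\*w, with f: dᵢ → d for various i.

**Theorem D.** Let ψ: 𝒮 → 𝒯 be a morphism of doctrines. Then ψ\*: 𝒦_𝒯 → 𝒦_𝒮 has a left 2-adjoint if and only if each functor 𝒮(n) → 𝒯(n) is essentially surjective. In particular, Ps(T) → Ps(S) has a left 2-adjoint if and only if each map S(n) → T(n) is surjective.

The class of limits depends on T. Recall that T is *idempotent* if T(1) = {x}. A *Mal'cev term* satisfies m(x,y,y) = x = m(y,y,x). A *Taylor term* is an idempotent τ ∈ T(n) that satisfies, for each i ≤ n, an identity τ(z₁,…,zₙ) = τ(z′₁,…,z′ₙ) with all entries in {x,y}, zᵢ = x and z′ᵢ = y.

**Theorem E.**

1. Let T be the theory of modules over a nonzero ring R. Let V be a connected simplicial subset of a standard simplex, viewed as a weight on Δᵒᵖ. Then Ps(T) has V-limits if and only if Hᵢ(V;R) = 0 for all i > 0. Hence continuum many different classes of limits occur.
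2. Let T be idempotent, with an operation depending on at least two variables. Then Ps(T) has W-limits for some non-semiflexible W if and only if T has a Taylor term.
3. For T as in (2), there is such a W with values in sets if and only if T has a Mal'cev term.

The indexed 2-theories of [F, Ch. 13] are not treated here.

## 2. Preliminaries

"Morphism" means pseudo morphism. Let 𝒦ₛ ⊂ 𝒦 consist of the strict morphisms and all 2-cells between them. We use three facts from [BKP, §§2–4].

**(K1)** 𝒦ₛ is cocomplete. On strict morphisms, ψ\* has a left 2-adjoint ψ_!.

**(K2)** The inclusion 𝒦ₛ → 𝒦 has a left 2-adjoint Q. Its unit i: A → QA and its strict counit r: QA → A satisfy ri = 1 and ir ≅ 1.

**(K3)** For W: D → Cat and F: D → 𝒦, the pseudo limit P_F exists. It is the category of pseudonatural transformations W ⇝ UF, with pointwise operations. In particular, if ξ = (ξ₁,…,ξₙ): nW → UF is 2-natural, then

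$$t(\xi_1,\dots,\xi_n)=a\circ\mathcal T\xi\circ t_W.\tag{1}$$

Here a: 𝒯UF ⇝ UF consists of the algebra structures of the Fd and the constraints of the morphisms Ff.

The next lemma is standard transport of structure; compare [KL] and [F, Ch. 10].

**Lemma 1.**

(a) Given a morphism g: A → B and an isomorphism out of g(z) for each object z, there is a unique invertible 2-cell g ⇒ g′ with these components. A 2-cell with identity components is an identity.

(b) Let j: B → A be a morphism with Uj fully faithful. If g: Z → A satisfies Ug = Uj∘h for a functor h, then h has a unique structure of morphism with jh = g. Also, 𝒦(Z,j) is fully faithful.

(c) Let j: X → UA be a fully faithful functor whose essential image is closed under the operations, constants included. Then X can be made an algebra and j a morphism. If j is an equivalence of categories, it becomes an equivalence in 𝒦.

*Proof.* For (a), conjugate the functor and its constraints by the given isomorphisms.

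For (b), the equation jh = g determines the constraints of h, since Uj is fully faithful. The axioms for morphisms and 2-cells can be checked after applying Uj.

For (c), choose for each σ ∈ Σ and each tuple z of objects an object σ_X(z) and an isomorphism σ_A(jz) ≅ jσ_X(z). Full faithfulness makes σ_X a functor for which these isomorphisms are natural. Since the terms are free on Σ, the choices extend to all terms by induction. Each arrow of 𝒯(n) then acts on X in a unique way compatible with j, and the required equations hold because j is faithful.

If j is essentially surjective, then (a) and (b) give h with jh ≅ 1. By the last clause of (b), also hj ≅ 1. ∎

Let ∇ be the indiscrete category on {0,1}. Applying (c) and (b) to ∇ → 1 makes ∇ an algebra for which morphisms A → ∇ are just functions ob A → {0,1}.

## 3. Limits

Call a pseudonatural transformation *strictifiable* if it is isomorphic to a 2-natural one.

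**Lemma 2.** Let g: W → X be 2-natural and projective on every component. Then hg is strictifiable for every pseudonatural h: X ⇝ X′.

*Proof.* Write h_f(z): f h(z) → h(fz) for the constraints of h. On a component V with data (d,s,φ,θ), put

$$y(v)=\varphi(v)h(s),\qquad \omega_v=h(\theta_v)\circ h_{\varphi(v)}(s):\ y(v)\to hg(v).$$

Then y(fv) = f y(v). Naturality of h_f and the composition axiom for h give

$$h_f(gv)\circ f\omega_v=h(f\theta_v)\circ h_{f\varphi(v)}(s)=\omega_{fv}.$$

So transporting hg along the isomorphisms ω_v gives a pseudonatural transformation whose constraints are identities. Such a transformation is 2-natural. ∎

**Inflation.** Let X: D → Cat and E: D₀ → Set, and let E → ob X be natural and pointwise surjective. Define X[E](d) to have object set E(d) and hom-sets pulled back from Xd. This gives a 2-functor X[E] and a 2-natural pointwise surjective equivalence p: X[E] → X.

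If X = UG for some G: D → 𝒦, then p lifts to a 2-natural transformation F → G of diagrams in 𝒦. Indeed, Lemma 1(c) lifts each p_d. Lemma 1(b) lifts the action of 1-cells and 2-cells, and its uniqueness clause gives 2-functoriality.

We will use the surjection

$$E_X=\coprod_{d\in D,\ s\in\operatorname{ob}Xd}D_0(d,-)\longrightarrow\operatorname{ob}X,\qquad (d,s,f)\mapsto fs.$$

Suppose E_X is a summand of E over ob X, and that a 2-natural y: W → X[E] maps a component V into E_X. Since V is connected, it lands in a single representable summand. Hence py is projective on V.

**Lemma 3.** W is semiflexible if and only if 1_W is projective on every component.

*Proof.* Lemma 2 gives "if". Conversely, p: W[E_W] → W has a pseudonatural section. If this section is isomorphic to a 2-natural y, then 1_W ≅ py, and py is projective on every component. ∎

A limit in 𝒦 need not be preserved by U, so the next lemma does not assume this. Call ξ ∈ P_F *good* if u(ξ) is strictifiable for every u ∈ 𝒯(1). Taking u = x₁ shows that good objects are strictifiable.

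**Lemma 4.** The limit {W,F} exists if and only if t(ξ₁,…,ξₙ) is strictifiable for all n ≥ 0, all t ∈ 𝒯(n) and all good ξ₁,…,ξₙ.

*Proof.* A pseudo cone is strict exactly when its constraint 2-cells have identity components. So the category of strict cones with vertex Z is the full subcategory of 𝒦(Z,P_F) on the morphisms whose values are all 2-natural.

Suppose the condition holds. Then the good objects are closed under isomorphism and under the operations. Let L be the full subcategory of objects that are both good and 2-natural. Its essential image consists of all good objects, so Lemma 1(c) makes the inclusion j: L → P_F a morphism.

Let g: Z → P_F have 2-natural values. These values are good, because u(gz) ≅ g(uz). By Lemma 1(b), 𝒦(Z,j) is therefore an isomorphism onto the category of strict cones, and L is the limit.

Conversely, let j: L → P_F be a limit cone and let ξ be good. The strict morphism 𝒯(1) → P_F given by u ↦ u(ξ) has strictifiable values. By Lemma 1(a) it is isomorphic to a morphism with 2-natural values, and that morphism factors through j. So every good object lies in the essential image of j. This essential image is closed under the operations and consists of strictifiable objects. ∎

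**Proof of Theorem B.**

*Sufficiency.* We check the condition of Lemma 4. If t ≅ u(xᵢ), then t(ξ₁,…,ξₙ) ≅ u(ξᵢ), which is strictifiable. If t is proper, replace the ξᵢ by isomorphic 2-natural transformations, and apply Lemma 2 to formula (1).

*Necessity.* Let t ∈ 𝒯(n) be proper. Let G = 𝒯(nW), a diagram of free algebras and strict morphisms. Let ιᵢ: W → UG send w to wⁱ. Put

$$E=E_{UG}\ \sqcup\coprod_{1\le i\le n,\ u\in\operatorname{ob}\mathcal T(1)}\operatorname{ob}W,$$

where the summand (i,u) maps to ob UG by w ↦ u(wⁱ). Inflation gives p: F → G, and hence a morphism p₊: P_F → P_G whose underlying functor is fully faithful.

The summand (i,u) defines a 2-natural map ξ_{i,u}: W → UF with p₊ξ_{i,u} = u(ιᵢ). Put ξᵢ = ξ_{i,x₁}. Then

$$p_+u(\xi_i)\cong u(\iota_i)=p_+\xi_{i,u}.$$

So u(ξᵢ) ≅ ξ_{i,u} for all u, and ξᵢ is good.

Since {W,F} exists, Lemma 4 gives a 2-natural y ≅ t(ξ₁,…,ξₙ). Thus py ≅ t(ι₁,…,ιₙ) = t_W.

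Suppose y sent some object v into a summand (i,u). Then t(v¹,…,vⁿ) ≅ u(wⁱ) in some 𝒯(nWd). Applying Wd → 1 would give t ≅ u(xᵢ), contradicting properness. So y sends every component into E_{UG}, and t_W is projective on every component. ∎

## 4. Colimits and adjoints

We treat two 2-functors H: 𝒦 → Cat together. Each comes with a category Y.

(i) For W: Dᵒᵖ → Cat and F: D → 𝒦, let HA = [Dᵒᵖ,Cat](W, 𝒦(F−,A)) be the category of strict cocones. Let Y = W∗UF, the colimit in Cat.

(ii) For X ∈ 𝒦_𝒮, let HA = 𝒦_𝒮(X, ψ\*A) and Y = UX.

In both cases each γ ∈ HA has an underlying functor |γ|: Y → UA. Write gγ for H(g)(γ). Applying Lemma 1(a) and (b) to each leg of a cocone, or to the single morphism in case (ii), gives:

**(α)** An arrow of HA whose underlying natural transformation has identity components is an identity.

**(β)** Let j: B → A have Uj fully faithful, and suppose |γ| = Uj∘h. Then there is a unique δ ∈ HB with |δ| = h and jδ = γ.

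**Proposition 5.** H is representable if and only if, for all A and all γ ∈ HA, the essential image of |γ| is closed under the operations of A.

*Proof.* Let λ ∈ HL represent H. Suppose two morphisms g, g′: L → ∇ agree on the objects in the image of |λ|. Since H1 has one object, (β) for ∇ → 1 gives gλ = g′λ, and so g = g′. It follows that |λ| is surjective on objects. Any γ has the form gλ, so |γ| has the same essential image as the morphism g. That image is closed under the operations.

We prove the converse in three steps.

*Step 1: representation up to equivalence.* This is the argument of [BKP, §5]. By (K1) and (K2), the restriction of H to 𝒦ₛ is represented by some κ ∈ HC. In case (i), C = W∗QF. In case (ii), C = ψ_!QX.

Take i: C → QC and r: QC → C as in (K2). There is a strict h: C → QC with hκ = iκ. Then rhκ = κ, so rh = 1, and therefore h ≅ irh = i. Every morphism C → A has the form g′i with g′ strict, so it is isomorphic to the strict morphism g′h.

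Thus the full inclusion 𝒦ₛ(C,A) → 𝒦(C,A) is an equivalence. Hence so is the functor 𝒦(C,A) → HA given by g ↦ gκ.

*Step 2: |κ| is essentially surjective.* By hypothesis, its full essential image I is a strict subalgebra of C. By (β), κ lifts to HI. The universal property of κ in 𝒦ₛ then gives a section of the inclusion I → C. So I = C.

*Step 3: strict representation.* Factor |κ| as a bijective-on-objects functor b: Y → L followed by a fully faithful functor j: L → UC. By Step 2 and Lemma 1(c), j becomes an equivalence in 𝒦. By (β), there is λ ∈ HL with |λ| = b and jλ = κ. By Step 1, the functor

$$\mathcal K(L,A)\to HA,\qquad g\mapsto g\lambda$$

is an equivalence. It remains to show that it is bijective on objects.

Suppose gλ = g′λ. The identity of this object lifts to a 2-cell g ⇒ g′. Its components are identities because b is surjective on objects. So g = g′.

Given γ ∈ HA, choose g and an isomorphism θ: gλ → γ. Since b is bijective on objects, θ supplies exactly one isomorphism out of g(l) for each object l of L. Lemma 1(a) gives a 2-cell g ≅ g′ with these components. The resulting isomorphism g′λ → γ has identity components, so g′λ = γ by (α). ∎

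**Proof of Theorem C.** A cocone γ has legs γ_w: Fd → A for w ∈ Wd, satisfying γ_{f\*w} = γ_w∘Ff. Since ob: Cat → Set preserves colimits, the objects in the image of |γ| are exactly the objects γ_w(z).

Assume the condition of the theorem. Take t ∈ 𝒯(n) and objects γ_{wᵢ}(zᵢ), where wᵢ ∈ Wdᵢ and zᵢ ∈ Fdᵢ. Choose an isomorphism

$$t(w_1,\dots,w_n)\cong s(f_1^*w,\dots,f_k^*w),\qquad f_l:d_{i_l}\to d.$$

The functors Wdᵢ → UA given by w′ ↦ γ_{w′}(zᵢ) extend to a strict morphism 𝒯(Wd₁ + ⋯ + Wdₙ) → A. Apply it to this isomorphism, and put z′_l = F(f_l)(z_{i_l}). We get

$$t\big(\gamma_{w_1}z_1,\dots,\gamma_{w_n}z_n\big)\cong s\big(\gamma_wz'_1,\dots,\gamma_wz'_k\big)\cong\gamma_w\big(s(z'_1,\dots,z'_k)\big).$$

So the essential image of |γ| is closed under the operations, and the colimit exists by Proposition 5.

Conversely, assume that 𝒦 has W-colimits, and fix t and the wᵢ. Put

$$X=\coprod_iD(d_i,-),\qquad F=\mathcal TX,\qquad A=\mathcal T\Big(\coprod_iWd_i\Big).$$

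Applying 𝒯 to the functors Xd → ∐ᵢWdᵢ given by f ↦ f\*w yields a strict cocone γ from F to A. The values of γ_w are the terms in objects of the form f\*w. The essential image of |γ| contains every wᵢ. By Proposition 5 it contains t(w₁,…,wₙ), which is the required condition. ∎

**Proof of Theorem D.** A left 2-adjoint exists exactly when every 2-functor of type (ii) is representable.

The essential image of a morphism X → ψ\*A is closed under the operations of 𝒮. If every term of 𝒯 is isomorphic to the image of a term of 𝒮, it is also closed under the operations of 𝒯, and Proposition 5 applies.

Conversely, apply Proposition 5 to the morphism ψₙ: 𝒮(n) → ψ\*𝒯(n). Its essential image contains the variables and is closed under the operations of 𝒯. So it is all of 𝒯(n). ∎

## 5. Sharpness

**Proof of Theorem A.** If W is semiflexible, then by Lemma 3 every natural map out of W is projective on every component. So Theorem B applies. If W is locally cyclic, then t(w₁,…,wₙ) ≅ t(f₁\*w,…,fₙ\*w), and Theorem C applies.

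For the converses, let T = π₀𝒯. Call t ∈ T(2) *linear* if, for all sets Y₁ and Y₂, the map

$$Y_1\times Y_2\to T(Y_1+Y_2),\qquad (y_1,y_2)\mapsto t(y_1,y_2)$$

is a bijection onto the fibre over t of T(Y₁+Y₂) → T(2).

The product x₁x₂ is linear for monoids. The sum x₁+x₂ is linear for commutative monoids and for commutative semirings. For monoidal categories, π₀𝒯 is the theory of monoids. For braided and symmetric monoidal categories, it is the theory of commutative monoids. So it suffices to prove both converses whenever T has a linear term t and a constant.

Choose a representative of t in 𝒯(2), also written t. It is proper, by the injectivity in the definition of linearity.

For categories Y₁ and Y₂, let 𝒯_t(Y₁,Y₂) be the summand of 𝒯(Y₁+Y₂) lying over t ∈ T(2). We claim there is a functor, natural in Y₁ and Y₂,

$$\rho:\mathcal T_t(Y_1,Y_2)\to Y_1\times Y_2,\qquad \rho\big(t(y_1,y_2)\big)=(y_1,y_2).$$

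Let N be the nerve and τ₁ its left adjoint. The functor τ₁ preserves colimits and finite products, and τ₁N ≅ 1. So there is a natural map

$$\mathcal TY\to\int^nT(n)\times Y^n\cong\tau_1(T\circ NY).$$

For Y = Y₁+Y₂, linearity in each degree identifies the summand of T∘NY over t with NY₁×NY₂. Applying τ₁ proves the claim.

Suppose 𝒦 has W-limits. By Theorem B, t_W is projective on each component V. Since V is nonempty, the witnessing object s and isomorphisms θ_v lie in the summand 𝒯_t(W,W). Applying pr₁ρ shows that 1_W is projective on V. By Lemma 3, W is semiflexible.

Suppose 𝒦 has W-colimits. Theorem C for a constant shows that some Wd is nonempty. Given w₁ and w₂, Theorem C for t gives an object w and an isomorphism t(w₁,w₂) ≅ z. Here z comes from 𝒯_t(Y′₁,Y′₂), where Y′ᵢ is the set of objects f\*w with f: dᵢ → d. By naturality of ρ,

$$(w_1,w_2)\cong\rho(z)\in Y_1'\times Y_2'.$$

So the condition defining local cyclicity holds for pairs. By induction it holds for all finite families. ∎

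**Corollary 6.** The following are equivalent:

1. 𝒦 is complete.
2. 𝒦 has equalizers.
3. 𝒦 is cocomplete.
4. 𝒦 has pseudo colimits.
5. 𝒦 has finite coproducts.
6. 𝒯 has no proper terms.

*Proof.* Under (6), the criteria of Theorems B and C hold for every weight. For Theorem C, if t ≅ u(xᵢ), take w = wᵢ. This gives (1) and (3).

The implications (1) ⇒ (2) and (3) ⇒ (4) are clear. Also (4) ⇒ (5), since a pseudo cocone on a discrete diagram is a strict cocone.

The terminal functor on the parallel pair is connected and has no map to a representable. So (2) ⇒ (6) by Theorem B.

Finally, Theorem C for the discrete category on n ≥ 0 objects, with dᵢ = i, says that every term in 𝒯(n) is essentially unary. So (5) ⇒ (6). ∎

This determines exactly when the pseudo colimits discussed in [F] exist. For example, categories with a pseudo action of a fixed monoid form a strictly complete and cocomplete 2-category, although their morphisms are only pseudo-equivariant.

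## 6. Dependence on the theory

In this section 𝒯 = 𝒯_T, and η: W → 𝒯W is the unit.

Every t_W factors through η, by the map z ↦ t(z¹,…,zⁿ). Each theory in Theorem E also has a proper term t and unary terms uᵢ with t(u₁(x),…,uₙ(x)) = x. For modules use x+0, and in the idempotent case use t(x,…,x). Composing this t_W with the map 𝒯(nW) → 𝒯W that extends wⁱ ↦ uᵢ(w) gives η up to isomorphism. So Theorem B becomes:

> (∗) Ps(T) has W-limits if and only if η is projective on every component.

Suppose W takes values in sets. Then each 𝒯(Wd) is an equivalence relation with quotient T(Wd). The condition on a component V then says that there are φ: V → D₀(d,−) and s ∈ T(Wd) with

$$\varphi(v)s=v\quad\text{for all }v\in V.\tag{2}$$

By Lemma 3, such a W is semiflexible exactly when, on every component, (2) can be solved with s ∈ Wd.

**Proof of Theorem E(1).** Condition (2) says that η: V → R[V] factors through a standard simplex Δᵏ. If it does, the identity of R[V] factors through R[Δᵏ], and so Hᵢ(V;R) = 0 for i > 0.

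Conversely, R[V] is a Kan complex whose homotopy groups are the groups Hᵢ(V;R). If these vanish for i > 0, then η lands in a contractible component of R[V]. So η extends over the simplex containing V.

For the last assertion, let V_p triangulate a Moore space whose only nonzero reduced integral homology group is ℤ/p. For a set Π of primes, V_p is acyclic over ℤ[Π⁻¹] exactly when p ∈ Π. So different sets Π give different classes of limits. ∎

**Proof of Theorem E(2).** We use Taylor's theorem [T]: an idempotent theory has a Taylor term if and only if it has no morphism to the theory of sets.

If T has no Taylor term, such a morphism gives a natural retraction 𝒯W → W of η. By (∗) and Lemma 3, W-limits then exist only for semiflexible W.

Now let τ be an n-ary Taylor term. Following Taylor's argument for fundamental groups, we show that the automorphism group Γ of any object z of a pseudo T-algebra is abelian.

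Conjugating τ by the canonical isomorphism τ(z,…,z) ≅ z gives a homomorphism μ: Γⁿ → Γ with μ(g,…,g) = g. The coherence isomorphism of a Taylor identity becomes an identity when x = y, because 𝒯(1) has only identity endomorphisms. By naturality of that isomorphism, μ satisfies the Taylor identities.

Let Nᵢ be the image under μ of the i-th factor. The subgroups Nᵢ generate Γ, and Nᵢ commutes with N_j for i ≠ j. Putting y = 1 in the i-th identity shows that Nᵢ lies in the subgroup generated by the N_j with j ≠ i. So each Nᵢ is abelian, and hence Γ is abelian.

To construct the weight, let D be generated by f: d → e and σ: e → e, subject to σ² = 1 and σf = f. Define W as follows.

- Wd is the terminal category.
- We is the groupoid with two objects a and v, in which every hom-set is the quaternion group Q₈ and composition is multiplication.
- f picks out a.
- σ fixes all objects and all endomorphisms, and multiplies the arrows between a and v by −1.

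The components of W are the representable D(d,−) and V = {v}. Every natural map is projective on a representable component. The only map from V to a representable is v ↦ f. No arrow a → v is fixed by σ, so W is not semiflexible, by Lemma 3.

However, −1 is a commutator in Q₈, so η sends it to an identity in 𝒯(We). Hence σ fixes η(θ) for every θ: a → v. So η is projective on V, and W-limits exist by (∗). ∎

*Remark.* Replace Q₈ by the trivial group, with σ acting trivially. The resulting weight is semiflexible by Lemma 3, but it is not flexible. Indeed, flexible weights lift against pointwise surjective equivalences [L]. Lifting against W[E_W] → W would make V a retract of a representable, which it is not.

**Proof of Theorem E(3).** Let m be a Mal'cev term. Let V ⊂ Δ² be the horn with edges 01 and 12. Take φ to be the inclusion, and take the usual Mal'cev horn filler (compare [CKP])

$$s=m(011,\,111,\,112)\in T(V_2).$$

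Its restrictions to the two edges are m(01,11,11) = 01 and m(11,11,12) = 12. These edges generate V, so (2) holds and V-limits exist. The weight V is not semiflexible, because it is not generated by one simplex.

Conversely, suppose W takes values in sets and is not semiflexible, and that W-limits exist. Choose a component V on which (2) has no solution with s in W. By (∗), it has a solution consisting of φ and an element s(u₁,…,u_k), where s ∈ T(k) and u_j ∈ Wd. The subfunctors

$$V_j=\{v\in V:\varphi(v)u_j=v\}$$

are then all different from V.

For v ∈ V(e), apply to (2) the function We → {x,y} that sends v to x and everything else to y. This gives an identity of T:

$$s(z_1,\dots,z_k)=x,\qquad z_j=\begin{cases}x&v\in V_j,\\ y&v\notin V_j.\end{cases}\tag{3}$$

Since s(y,…,y) = y ≠ x, each v lies in some V_j. Each nonempty V_j lies in the subfunctor generated by u_j, and in that case u_j ∈ V. So V is finitely generated.

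Choose a minimal generating set v₁,…,v_r. Then r ≥ 2, since otherwise some V_j would equal V. No V_j contains both v₁ and v₂. If one did, both would be generated by u_j, and hence by a single v_q, contradicting minimality.

Define m(x,y,z) from s by putting, in place j, the variable x if v₁ ∈ V_j, the variable z if v₂ ∈ V_j, and y otherwise. The identities (3) for v₁ and v₂ give m(x,y,y) = x and m(y,y,x) = x. ∎
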